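\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\G{\mathbb{G}}\def\CP{\mathbb{CP}^\infty}
\def\TMF{{\rm TMF}}\def\KO{{\rm KO}}\def\MF{{\rm MF}}\def\MU{{\rm MU}}
\def\MString{{\rm MString}}\def\BU{{\rm BU}}\def\BSU{{\rm BSU}}\def\BSp{{\rm BSp}}
\def\B{\mathcal{B}}\def\M{\mathcal{M}}\def\N{\mathcal{N}}\def\X{\mathcal{X}}
\def\Wit{{\rm Wit}}\def\ch{{\rm ch}}\def\tr{{\rm tr}}\def\res{{\rm res}}
\def\Nm{{\rm Nm}}\def\gl{{\rm gl}_1}\def\Spec{{\rm Spec}\,}
\def\hot{\mathbin{\widehat\otimes}}\def\Kq{\KO(\!(q)\!)}

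\begin{document}

\title[The elliptic index theorem with integer coefficients]{Power operations and the elliptic index theorem with integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwick-Evans proved an index theorem for families of string manifolds in $\TMF\otimes\C$. We show that it determines the integral theorem. Among the pushforwards in $\TMF$ that are compatible with power operations, exactly one complexifies to his analytic pushforward, and it is the topological pushforward. A counterexample shows that the hypothesis on power operations cannot be dropped. We also prove that the index is surjective in families: up to periodicity, every class in the $\TMF$-cohomology of a compact manifold is the index of a string-oriented map. This yields a criterion, in terms of mod~$k$ indices of Dirac operators, for a $q$-series of vector bundles to come from~$\TMF$.
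\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The families index theorem equates two pushforwards in $\KO$, one defined by Dirac operators and the other by Thom classes. Two-dimensional field theory predicts a similar statement for string manifolds, with values in topological modular forms~\cite{Wit,ST}. Here the topological pushforward comes from the string orientation of Ando, Hopkins and Rezk~\cite{AHR}. Berwick-Evans~\cite{BE1} quantized the supersymmetric $\sigma$-model to obtain an analytic pushforward in $\TMF\otimes\C$, and proved that the two agree. He later extended this equality to a theory $\KO_\MF$ of height at most one~\cite{BE2}. Neither theorem sees the height two torsion. For example, $S^3\times S^3$ with its Lie framing has index $\nu^2\ne0$ in $\pi_6\TMF$, whereas $\pi_6\KO_\MF=0$.

This paper works with $\TMF$ itself, at all primes. In outline, the results are the following.

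\begin{enumerate}
\item[I:] The index theorem over $\C$ implies the index theorem over $\Z$. Any lift of the analytic pushforward of~\cite{BE1} to $\TMF$ that is compatible with power operations equals the topological pushforward. See~\S\ref{sec:I}.
\item[II:] Without power operations this is false, even for lifts that are multiplicative and have the correct image in $\KO_\MF$. See~\S\ref{sec:II}.
\item[III:] String manifolds supply cocycles for all of $\TMF$. After multiplication by a power of the periodicity class, every element of $\TMF^\bullet(B)$ is the index of a string-oriented map to $B$. See~\S\ref{sec:III}.
\item[IV:] The image of $\TMF^0(B)$ in $\KO^0(B)(\!(q)\!)$ is cut out by the vanishing of explicit mod~$k$ indices. See~\S\ref{sec:IV}.
\end{enumerate}

Two things are not done here. We do not construct an integral pushforward from field theory. Result~I says that any such construction satisfies the index theorem once its formal properties and its complexification are known. Also, Result~III gives geometric generators for $\TMF^\bullet(B)$, but no geometric description of the relations.

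\subsection*{Organization of the paper}
We review earlier work in~\S\ref{sec:context} and state the results in~\S\ref{sec:results}. The preparation common to all proofs is in~\S\ref{sec:level}. Results I and II are proved in~\S\ref{sec:index}, and III and IV in~\S\ref{sec:cocycles}. The appendix collects the theorems that we quote.

\subsection*{Conventions}
Manifolds are compact and may have boundary. We write $\B={\rm BString}$. We fix an $E_\infty$-orientation $\sigma\colon\MString\to\TMF$ refining the Witten genus~\cite{AHR}, with Thom classes $\sigma_V$ and pushforward $\pi_!^{\rm top}$. Group actions on spectra are Borel actions, with restriction, transfer and multiplicative norm denoted $\res$, $\tr$ and $\Nm$. A map of spectra is \emph{rationally trivial} if it is zero on $\pi_*\otimes\Q$. A cohomology class is \emph{phantom} if it vanishes on every finite subcomplex.

\section{Context and motivation}\label{sec:context}

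\subsection{Characterizing a pushforward}
Atiyah and Singer proved their theorem by showing that a few formal properties characterize the topological index~\cite{AS}. Result~I is a characterization of this kind, and it addresses the question in~\cite[\S2.1]{BE1} of whether the two integral pushforwards agree. The comparisons known so far take place at height at most one. They are the secondary index theorem of Bunke and Naumann~\cite{BN} and the theorem of~\cite{BE2}, which recovers it.

On the homotopical side, an $E_\infty$ spin orientation of $\KO$ is determined by its genus~\cite{AHR}. For string orientations of ${\rm tmf}$ the genus leaves an ambiguity given by the torsion in $[{\rm bstring},\gl{\rm tmf}]$; see Sprang and Naumann~\cite{SN}. Result~I shows that this ambiguity has no effect on pushforwards in $\TMF$. It also replaces the infinite hierarchy of $E_\infty$ coherences by identities among cohomology classes.

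\subsection{Bordism as a source of cocycles}
Every $\KO$-class comes from spin bordism, up to Bott periodicity~\cite{CF,ABP,HH}. For string bordism, surjectivity of $\pi_*\MString\to\pi_*{\rm tmf}$ was announced by Hopkins and Mahowald~\cite{Hop} and proved by Devalapurkar~\cite{Dev}. This is the case where $B$ is a point. The case of a general base would follow from the conjecture that $\MString\to{\rm tmf}$ splits, towards which there are partial results~\cite{LS}. We prove this consequence directly and make no claim about a splitting.

\subsection{The method}
Adding a level structure removes the torsion from the characteristic classes of string bundles. At the prime $2$ this remains true after taking fixed points for the automorphism $-1$. The transfer from the resulting theory back to $\TMF$ is surjective away from the supersingular curves. At the supersingular curves we use multiplicative structure: Rezk's logarithm~\cite{Rezk} for Result~I, and norms for Results II and~III.

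\section{Detailed statements of results}\label{sec:results}

\subsection{Results I: the index theorem}\label{sec:I}

\begin{defn}
A \emph{pushforward} in $\TMF$ is a choice of Thom class $U_V$ for each string vector bundle $V$ over a finite complex. We require the choice to be natural, multiplicative for direct sums, and equal to the suspension class for the trivial line. It \emph{lifts the analytic pushforward} if $\ch(U_V)$ is the class of the elliptic Mathai--Quillen form $\Wit(V)^{-1}u_V$ of~\cite{BE1}.
\end{defn}

The Pontryagin--Thom construction turns these classes into maps
$$
\pi_!\colon\TMF^\bullet(M)\to\TMF^{\bullet-n}(B)
$$
for every string-oriented map $\pi\colon M\to B$ of relative dimension $n$. Conversely, Gysin maps with the usual properties give Thom classes by pushing $1$ forward along zero sections. For a lift of the analytic pushforward and a family of string manifolds, we have $\ch(\pi_!x)=\int_{M/B}\ch(x)\cdot\Wit(M/B)$, as in~\cite{BE1}.

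Thom classes extend uniquely to virtual bundles. Let $c\colon\widetilde X\to X$ be a finite covering and $V$ a virtual string bundle of rank zero on $\widetilde X$. Summing over the fibers of $c$ gives a virtual string bundle $c_*V$ on~$X$. Multiplying over the fibers, by means of the $E_\infty$-structure on $\TMF$, gives a Thom class $\Nm_c(U_V)$ for $c_*V$.

\begin{defn}
A pushforward is \emph{compatible with power operations} if $U_{c_*V}=\Nm_c(U_V)$ for all $c$ and $V$.
\end{defn}

This is the permutation-equivariant form of the statement that the index of a product is the product of the indices. It holds for any $H_\infty$-orientation, and in particular for $\sigma$.

\begin{thm}\label{thm:index}
Suppose that a pushforward lifts the analytic pushforward and is compatible with power operations. Then $U_V=\sigma_V$ for all $V$. Hence for every string-oriented map $\pi\colon M\to B$,
$$
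\pi_!=\pi_!^{\rm top}\colon\TMF^\bullet(M)\to\TMF^{\bullet-n}(B).
$$
In particular, $\pi_!^{\rm top}$ does not depend on the choice of $\sigma$.
\end{thm}

\subsection{Results II: the role of power operations}\label{sec:II}

\begin{thm}\label{thm:sharp}
There is a pushforward that lifts the analytic pushforward and is not equal to $\pi_!^{\rm top}$. Its Thom classes have the same images in $\Kq$ and in $\KO_\MF$ as those of $\sigma$.
\end{thm}

\subsection{Results III: geometric cocycles}\label{sec:III}

\begin{thm}\label{thm:cocycle}
Let $X$ be a finite spectrum and $x\in\TMF_*(X)$. For all sufficiently large $k$, the class $\Delta^{24k}x$ lies in the image of $\sigma\colon\MString_*(X)\to\TMF_*(X)$.
\end{thm}

Take $X$ to be the dual of $B_+$. Then every $x\in\TMF^{-n}(B)$ has the form
$$
x=\Delta^{-24k}\,\pi_!^{\rm top}(1)
$$
for a string-oriented map $\pi\colon M\to B$ of relative dimension $n+576k$. The map $\pi$ need not be a submersion. On such cocycles the pushforward is composition of maps.

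\subsection{Results IV: an analytic criterion}\label{sec:IV}

Let $f\colon N\to B$ be a string $\Z/k$-manifold whose dimension is $4$ mod $8$, and let $\xi\in\KO^0(B)(\!(q)\!)$. Write
$$
{\rm Ind}(N,\xi)\in(\Z/k)(\!(q)\!)
$$
for the quaternionic mod $k$ index~\cite{FM,Zh} of the Dirac operator of $N$ twisted by $f^*\xi\otimes\bigotimes_{i\ge1}{\rm Sym}_{q^i}(TN-\dim N)$.

\begin{cor}\label{cor:criterion}
The class $\xi$ lifts to $\TMF^0(B)$ if and only if the constant term of $\Delta^{1-24r}\,{\rm Ind}(N,\xi)$ vanishes for all $k,r\ge1$ and all $N\to B$ of dimension $576r-20$.
\end{cor}

The necessity of this condition is the anomaly cancellation theorem of Tachikawa and Yamashita; see~\cite{TY}. Sufficiency combines their duality theorem with Theorem~\ref{thm:cocycle}.

\section{Characteristic classes with level structure}\label{sec:level}

Fix a prime $p$. Let $m=3$ if $p\ne3$ and $m=4$ if $p=3$, and put $G={\rm GL}_2(\Z/m)$. Let $H\subset G$ be $\{\pm1\}$ if $p=2$ and trivial otherwise. We set
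$$
T=\TMF_{(p)},\qquad T'=\TMF(m)_{(p)},\qquad T''=(T')^{hH},\qquad\Lambda=\pi_0T'.
$$
The basic properties of these rings are listed in Fact~\ref{A:level}.

\subsection{Flatness}
The next result is an uncompleted version of calculations in Morava K-theory by Kitchloo, Laures and Wilson~\cite{KL,KLW}, and uses the same fibrations.

\begin{prop}\label{prop:flat}
The ring $T'_*\B$ is even and $F:=T'_0\B$ is flat over $\Lambda$. As a $\Lambda$-algebra, $F$ is generated by the image of $T'_0((\CP)^3)$ under the map classifying the real bundle underlying $\prod_i(1-L_i)$.
\end{prop}

\begin{proof}
For a map $\Lambda\to k$ to an uncountable algebraically closed field, write $k[Y]=T'_0Y\otimes_\Lambda k$. Let $Y_1\to Y_2\to Y_3$ be a fibration of connected infinite loop spaces. Suppose that $T'_*Y_1$ and $T'_*Y_2$ are even and flat, and that $k[Y_1]\to k[Y_2]$ is flat for every $k$. The bar complex computing ${\rm Tor}^{T'_0Y_1}(T'_0Y_2,\Lambda)$ is then a complex of flat modules whose fibers are acyclic in positive degrees. The same holds after tensoring with any $\Lambda$-module. This follows by Noetherian induction, since $\Lambda/\mathfrak p$ embeds in its fraction field with a quotient of smaller support. So the bar spectral sequence collapses, and $T'_*Y_3=T'_*Y_2\otimes_{T'_*Y_1}T'_*$ is even and flat.

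Put $Y=\Omega^\infty\Sigma^6{\rm ko}$. The cofiber sequence ${\rm ko}\to{\rm ku}\to\Sigma^2{\rm ko}$ gives fibrations
$$
\BSp\to\BSU\to Y,\qquad Y\to\BU\langle6\rangle\to\B.
$$
By Fact~\ref{A:cube}, it suffices to verify the hypothesis for both. Recall that an injection of commutative Hopf algebras over a field is faithfully flat. This deals with the first fibration, since $H_*\BSp\to H_*\BSU$ is split injective.

Up to sign, the composite $Y\to\BU\langle6\rangle\to\BSU\to Y$ is multiplication by~$2$. This deals with the second fibration unless $k$ has characteristic $2$. In that case let $z$ be a coordinate on the formal group, which has height $h\in\{1,2\}$. Put $\bar z=[-1](z)$ and $t=z\bar z$. We must show that the homomorphism
$$
\psi\colon\Spec k[\BU\langle6\rangle]\longrightarrow Z:=\Spec k[Y]=\ker\big(\Spec k[\BSU]\to\Spec k[\BSp]\big)
$$
is flat. The points of $\Spec k[\BU]$ are the series $f(z)$ with $f(0)=1$, those of $\Spec k[\BSp]$ are such series in $t$, and restriction is $f\mapsto f\bar f$.

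First, $Z$ is reduced. The derivative of $f\mapsto f\bar f$ is $g\mapsto g+\bar g$. Its image contains $t^{2^{h-1}}k[\![t]\!]\supset t^2k[\![t]\!]$, because $z+\bar z$ vanishes to order $2^h$ in $z$. The coefficient of $t$ is the bottom generator of $k[\BSp]$, and this maps to a polynomial generator of $k[\BSU]$. Hence $\Spec k[\BSU]\to\Spec k[\BSp]$ is surjective on Lie algebras. Equivalently, the generators of $k[\BSp]$ have independent linear parts in the polynomial ring $k[\BSU]$. The local ring of $Z$ at the identity is therefore a filtered colimit of regular local rings. All closed points are rational because $k$ is uncountable, so $Z$ is reduced by translation.

Next, the composite $\BSU\to Y\to\BU\langle6\rangle\to\BSU$ is $V\mapsto\pm(V-\overline V)$. So the image $Z'$ of $\psi$ contains the class of $g/\bar g$ for each $g\in1+zk[\![z]\!]$. Every point of $Z(k)$ is the class of a series $f$ with $f\bar f=1$. By Hilbert's Theorem~90 for $k(\!(z)\!)/k(\!(t)\!)$, either $f$ or $f\bar z/z$ has the form $g/\bar g$ with $g$ as above. Thus $Z/Z'$ is reduced and has at most two points, so $Z'$ is open in $Z$. Since $\psi$ is faithfully flat onto $Z'$, it is flat.
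\end{proof}

\subsection{The involution}
Suppose that $p=2$. Consider even $E_\infty$-rings $Q$ with an $H$-action such that $Q^{hH}\to Q$ is a faithful Galois extension and $-1$ acts on $\pi_{2k}Q$ by $(-1)^k$. Write $E_r(-)$ for the $RO(H)$-graded homotopy fixed point spectral sequence. The zero line of $E_2(Q)$ in degree $k\rho$ is $\pi_{2k}Q$, where $\rho$ is the regular representation. Call $Q$ \emph{real} if all these classes are permanent cycles. This is a weak form of the strong evenness of Hill and Meier~\cite{HM}. For odd $p$ the group $H$ is trivial, and we call every even $E_\infty$-ring real.

\begin{lem}\label{lem:real}
Let $Q\to\widetilde Q$ be an equivariant map of such rings that is flat on homotopy.
\begin{enumerate}
\item[(i)] If $Q$ is real and the map is \'etale on homotopy, then $\widetilde Q$ is real.
\item[(ii)] If $\widetilde Q$ is real and the map is faithfully flat, then $Q$ is real.
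\item[(iii)] If both are real, then $E_r(\widetilde Q\wedge Y)=\pi_*\widetilde Q\otimes_{\pi_*Q}E_r(Q\wedge Y)$ for every spectrum $Y$ and $2\le r\le\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The formula in (iii) holds for $r=2$ by flatness. It passes from page $r$ to page $r+1$ whenever $d_r$ vanishes on $\pi_*Q$ and $\pi_*\widetilde Q$, which proves (iii). In (ii), the formula on page $r$ shows that $E_r(Q)\to E_r(\widetilde Q)$ is injective. So $d_r$ vanishes on $\pi_*Q$ and the induction continues. In (i), $d_r$ restricts inductively to a $\pi_*Q$-linear derivation of $\pi_*\widetilde Q$, which must be zero.
\end{proof}

For $K(2)$-local results related to the next proposition, see Laures and Olbermann~\cite{LO}.

\begin{prop}\label{prop:real}
The rings $T'$ and $T'\wedge\B_+$ are real. We have $\pi_0T''=\Lambda$ and $T''_*\B=F\otimes_\Lambda\pi_*T''$. The odd homotopy groups of $T''$ are killed by $|H|$.
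\end{prop}

\begin{proof}
We may assume $p=2$. Apply Fact~\ref{A:HM} and Lemma~\ref{lem:real} to the \'etale map $\TMF_1(3)_{(2)}\to T'$. We find that $T'$ is real and Real oriented, and that $E_\infty(T')$ has nothing of positive filtration in degrees $k\rho$. So $\pi_0T''=\Lambda$. In particular $2$ is the transfer of $1\in\pi_0T'$, and it therefore kills the odd groups.

Complex conjugation makes the real bundle underlying $\prod(1-L_i)$ equivariant. The reduced Borel construction of $(\CP)^{\wedge3}$ is $5$-connected, so the classifying map lifts to an equivariant map $(\CP)^3\to\B$, with trivial action on $\B$. The Real orientation splits $T'\wedge(\CP)^3_+$ as a sum of modules $\Sigma^{i\rho}T'$. Hence each class in its $\pi_{2k}$ lifts to $\pi^H_{k\rho}$. These classes generate the ring $T'_*\B$ by Proposition~\ref{prop:flat}, so $T'\wedge\B_+$ is real. Lemma~\ref{lem:real}(iii) gives the formula for $T''_*\B$.
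\end{proof}

\subsection{Transfers}

\begin{lem}\label{lem:transfer}
Let $Q\to Q'$ be a faithful $G$-Galois extension of $p$-local rings, with $Q'$ real, weakly periodic and Landweber exact. Suppose that $\pi_*Q$ has a unit of positive even degree, and that the stabilizer in $G$ of each geometric point of $\Spec\pi_0Q'$ acts faithfully on the formal group. Then there is $a\in\pi_0(Q')^{hH}$ such that the image of
$$
w=\tr(a)\in\pi_0Q
$$
in $\pi_*Q'/p$ is a unit times a positive power of $v_1$. In particular, $w$ acts invertibly on $K(1)$-local $Q$-modules.
\end{lem}

\begin{proof}
Divide a power of $v_1$ by a power of the unit to obtain $v\in(\pi_0Q'/p)^G$. The stabilizers of points of $C=(\pi_0Q'/p)[v^{-1}]$ are finite subgroups of $\Z_p^\times$ that contain $H$. Hence a Sylow $p$-subgroup of $G/H$ acts freely on $\Spec C$, and its trace takes the value $1$. The same is then true of the trace for $G/H$. Clear denominators and lift to $\pi_0Q'$, and then to $\pi_0(Q')^{hH}$.
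\end{proof}

This applies to $T\to T'$. The spectra $(T'')^\wedge_p$, $L_{K(1)}T''$, $L_{K(2)}T''$ and $L_{K(1)}L_{K(2)}T''$ are obtained from $T''$ by inverting $w$ and completing at $p$ or $(p,w)$. Each $\pi_iT''$ is finitely generated over the Noetherian ring $\Lambda$, so these operations act on homotopy by flat base change. All four spectra therefore have torsion-free $\pi_0$, and odd homotopy groups killed by $|H|$.

\begin{prop}\label{prop:torsionfree}
Let $Q$ be a $T''$-module with $\pi_0Q$ torsion-free. Every rationally trivial class in $Q^0(\B)$ is phantom. If $Q=L_{K(1)}T''$, every such class is zero.
\end{prop}

\begin{proof}
The countable flat module $F$ has projective dimension at most one. So Proposition~\ref{prop:real} gives an exact sequence
\begin{equation}\label{eq:uct}
0\to{\rm Ext}^1_\Lambda(F,\pi_1Q)\to Q^0(\B)\to{\rm Hom}_\Lambda(F,\pi_0Q)\to0.
\end{equation}
A rationally trivial class lies in the left term. Such classes are phantom, because a map from a compact $T''$-module to the flat module $T''\wedge\B_+$ factors through a finite free module.

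Let $Q=L_{K(1)}T''$. Then $\pi_1Q$ is a module over $\Lambda_1=(\Lambda/p)[w^{-1}]$, and it suffices to show that $F\otimes\Lambda_1$ is projective. By Landweber exactness, $F$ is pulled back from a quasicoherent sheaf on the stack of formal groups. After a faithfully flat extension of $\Lambda_1$, the formal group is isomorphic to one defined over $\F_p$, so $F\otimes\Lambda_1$ becomes free. Projectivity descends along faithfully flat maps by the theorem of Raynaud and Gruson.
\end{proof}

\section{Pushforwards in integral TMF}\label{sec:index}

\subsection{An equality of pushforwards}

We use the fracture square for units from~\cite{AHR}, but apply it to maps out of the space $\B$.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The ratios $U_V/\sigma_V$ form a stable characteristic class. By the Milnor sequence, it is represented on finite complexes by a pointed map $\B\to{\rm GL}_1\TMF$. The adjoint $u\colon\Sigma^\infty\B\to\gl\TMF$ is rationally trivial, and we must show that it is phantom. For a finite complex $X$, the group $\TMF^0(X)$ is residually finite by Fact~\ref{A:level} and Krull's theorem. So we may fix $p$ and replace $\TMF$ by its $p$-completion $T_p$.

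Write $h(Z)=[\Sigma^\infty\B,Z]$. For $Q=T_p$ or $T''_p$, Fact~\ref{A:units} gives an exact sequence
\begin{equation}\label{eq:fracture}
h(\Sigma^{-1}L_{K(1)}L_{K(2)}Q)\xrightarrow{\ \partial\ }h(\gl Q)\xrightarrow{(\ell_1,\ell_2)}h(L_{K(1)}Q)\oplus h(L_{K(2)}Q).
\end{equation}

\emph{Step 1: $\ell_1(u)=0$.} By Lemma~\ref{lem:transfer}, restriction $L_{K(1)}T\to L_{K(1)}T''$ has the retraction $x\mapsto w^{-1}\tr(ax)$. The claim follows from Proposition~\ref{prop:torsionfree}.

\emph{Step 2: $\ell_2(u)=0$.} Put $\lambda=\ell_2(u)$ and $b=\Sigma^8{\rm ko}$, so that $\B=\Omega^\infty b$. Let $\epsilon_Z\colon\Sigma^\infty\Omega^\infty Z\to Z$ be the counit. We claim that
\begin{equation}\label{eq:coeq}
\lambda\circ\Sigma^\infty\Omega^\infty\epsilon_b=\lambda\circ\epsilon_{\Sigma^\infty\B}\colon\ \Sigma^\infty\Omega^\infty\Sigma^\infty\B\to L_{K(2)}T.
\end{equation}
On a finite subcomplex of $(\B^k)_{h\Sigma_k}$, with its tautological covering $c$ and bundle~$V$, the two sides are the logarithms of $u(c_*V)$ and $\Nm_c\,u(V)$. These agree by hypothesis. The $L_{K(2)}T$-cohomology groups of finite complexes are profinite, so this theory has no phantom classes. Hence the two sides agree on each $(\B^k)_{h\Sigma_k}$. By the Snaith splitting, $\Sigma^\infty_+\Omega^\infty\Sigma^\infty\B$ is a retract of $\bigvee_k\Sigma^\infty_+(\B^k)_{h\Sigma_k}$, which proves~\eqref{eq:coeq}.

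After $K(2)$-localization, $\epsilon$ has a natural section $s$ by Fact~\ref{A:units}. Therefore
$$
\lambda=\lambda\,\epsilon_{\Sigma^\infty\B}\,s_{\Sigma^\infty\B}=\lambda\,(\Sigma^\infty\Omega^\infty\epsilon_b)\,s_{\Sigma^\infty\B}=\lambda\,s_b\,\epsilon_b.
$$
This factors through $L_{K(2)}b=0$.

\emph{Step 3: $u$ is a norm.} By the first two steps, $u=\partial\mu$ for some $\mu$. The spectrum $\gl T_p$ is the connective cover of $(\gl T''_p)^{h(G/H)}$, so the transfer for this action gives a map of spectra
$$
\Nm\colon\gl T''_p\to\gl T_p.
$$
It induces a map between the two sequences~\eqref{eq:fracture}. The equivalence $L_{K(2)}\gl Q\simeq L_{K(2)}Q$ is natural in $Q$. It is therefore $G/H$-equivariant and compatible with $T_p\to T_p''$, and so it identifies $L_{K(2)}\Nm$ with the additive transfer $L_{K(2)}T''\to L_{K(2)}T$. After $K(1)$-localization, this transfer has the section $x\mapsto a\cdot\res(w^{-1}x)$. Thus $\mu$ lifts to a class $\mu''$, and
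$$
u=\Nm\circ u'',\qquad u''=\partial\mu''\in h(\gl T''_p).
$$

\emph{Step 4: $u''$ is phantom.} The rational homology of $\B$ is even, and the even homotopy groups of $\Sigma^{-1}L_{K(1)}L_{K(2)}T''$ are torsion. So $\mu''$ is rationally trivial, and hence so is $u''$. Regard $u''$ as a unit in $(T''_p)^0(\B)$. Then $u''-1$ is rationally trivial, and it is phantom by Proposition~\ref{prop:torsionfree}. It follows that $u=\Nm\circ u''$ is phantom.
\end{proof}

\subsection{An exotic pushforward}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $p=2$. Then $E=L_{K(2)}T'$ is the Lubin--Tate theory of the supersingular curve over $\F_4$, and $G$ contains the quaternion group $Q_8\supset H$. We will construct a nonzero additive characteristic class $\chi\in(E^{hG})^0(\B)$ that is torsion and whose values multiply to zero.

\emph{Step 1: a torsion coefficient.} The unit $\Delta\in\pi_{24}E$ has a cube root, which is fixed by the $2$-group $Q_8$. Since $\Delta^8$ is a permanent cycle at $2$, so is $\Delta^{8/3}$, and $E^{hQ_8}$ is $64$-periodic. The map $E^{hG}\to E^{hQ_8}$ is an unramified quadratic extension followed by an extension of degree $3$, so it is injective on homotopy. By Fact~\ref{A:eps}, $\pi_0E^{hQ_8}\cong\pi_{128}E^{hQ_8}$ has nonzero torsion.

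Let $K\subset Q_8$ be minimal such that $\pi_0E^{hK}$ has nonzero torsion. Then $K$ properly contains $H$. The torsion ideal $\mathfrak t\subset\pi_0E^{hK}$ is the kernel of restriction to $\pi_0E$, so it is nilpotent. Choose $\alpha\ne0$ in its last nonzero power. Then $\alpha$ restricts to zero on proper subgroups of $K$. Moreover, $\alpha$ and its conjugates under the normalizer $N_G(K)$ annihilate $\mathfrak t$.

\emph{Step 2: an additive class with level structure.} The group $G$ acts faithfully on the field $\F_4(\!(z)\!)$. Each of the finitely many nonzero $\F_4$-linear combinations of elements of $G$ has as its kernel a proper subspace over the fixed field, which is infinite. So we can choose $\phi\in\widetilde E^0(\CP)$ whose $48$ translates are linearly independent modulo the maximal ideal $\mathfrak m$ of $\pi_0E$. Define
$$
s(V)=\sum\phi(z_i),\qquad s\in E^0(\B),
$$
where the $z_i$ are the Chern roots of $V\otimes\C$. This class is additive and fixed by $H$. Its restriction to $(\CP)^3$ is, up to sign, the third difference of $\phi+\bar\phi$. A formal group of finite height has no nonzero homomorphism to $\G_a$, so modulo $\mathfrak m$ the third difference is injective on series without constant term. Hence the classes $gs$ for $g\in G/H$ are independent modulo $\mathfrak m$. By Nakayama's lemma there is $y\in\widetilde E_0(\B)$ with $\langle gs,y\rangle=1$ for $g\in H$ and $\langle gs,y\rangle=0$ otherwise.

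By Proposition~\ref{prop:real}, $y$ lifts to $E^{hH}$. The theory $E^{hH}$ has no phantom classes, as its cohomology groups on finite complexes are profinite. So~\eqref{eq:uct} and its analog for $\B\times\B$ show that $s$ lifts uniquely to $E^{hH}$ and that the lift is additive.

\emph{Step 3: the class $\chi$.} Set
$$
\chi=\tr_K^G\big(\alpha\cdot\Nm_H^K(s)\big).
$$
The norm is additive modulo transfers from proper subgroups of $K$, and $\alpha$ annihilates these. So $\chi$ is additive. The double coset formula reduces to
$$
\res^G_K\chi=\sum_{g\in N_G(K)/K}g(\alpha)\cdot\Nm_H^K(gs).
$$
By Frobenius reciprocity it follows that $\chi(V)\chi(V')=0$ for all $V$ and $V'$.

Now evaluate on $\Nm_H^K(y)\in(E^{hK})_0(\B)$, formed using the Pontryagin product. A product of primitive classes pairs with a product of equally many reduced classes by the permanent of the matrix of pairings. So the image of $\langle\Nm_H^K(gs),\Nm_H^K(y)\rangle$ in $\pi_0E$ is the permanent of $(\langle kgs,k'y\rangle)_{k,k'\in K/H}$. This is $1$ for $g\in K$ and $0$ otherwise. As each $g(\alpha)$ annihilates $\mathfrak t$, we get
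$$
\langle\res^G_K\chi,\Nm_H^K(y)\rangle=\alpha\ne0.
$$
Thus $\chi$ is nonzero on some finite subcomplex.

\emph{Step 4: passing to $\TMF$.} The class $\alpha$ is killed by a power of $2$. It is also killed by $w$, whose restriction to $K$ is a transfer from $H$. So $\chi$ is $(2,c_4)$-power torsion. For finite $X$, the module $(E^{hG})^\bullet(X)$ is the completion of $\TMF^\bullet(X)$ at $(2,c_4)$, and the two modules have the same $(2,c_4)$-power torsion. Hence $\chi$ lifts uniquely on finite complexes to a class in $\TMF$ with the same properties. The Thom classes $(1+\chi(V))\sigma_V$ define the required pushforward.

The class $\chi$ dies in $\TMF\otimes\C$, and also in $\Kq$, where $c_4$ is a unit. The theory $\KO_\MF$ is the pullback of these two over an even theory with complex coefficients~\cite{BE2}. So the image of $\chi$ in $\KO_\MF^0(X)$ comes from $H^{\rm odd}(X;\C)$. It vanishes, because $X$ lies in a larger finite subcomplex of $\B$ whose odd complex cohomology restricts to zero on~$X$.
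\end{proof}

\section{Cocycles for integral TMF from string manifolds}\label{sec:cocycles}

We keep the notation of~\S\ref{sec:level}. The plan is to extend the notion of level structure from $\TMF$ to a localization of $\MString$.

\subsection{A cubic curve from a cubical structure}
Let $\M_{\rm cub}$ be the stack of Weierstrass curves. The next lemma reverses the classical expression of the cubical structure of an elliptic curve in terms of its Weierstrass coordinates; compare~\cite{AHS}.

\begin{lem}\label{lem:cubic}
On the stack of formal groups with a cubical structure there is a section $a_5$ of $\omega^5$ whose zero locus $\N$ has an affine morphism $\kappa\colon\N\to\M_{\rm cub}$ with $\kappa^*\omega=\omega$. The canonical cubical structures give a map $\M_{\rm ell}\to\N$, and its composite with $\kappa$ is the open inclusion.
\end{lem}

\begin{proof}
Work over a ring $C$ and choose a coordinate $z$. A cubical structure has the form
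$$
f(a,b,c)\,\frac{z(a+b)\,z(a+c)\,z(b+c)}{z(a)\,z(b)\,z(c)\,z(a+b+c)}\,dz(0),
$$
where $f$ is a symmetric power series with $f(a,b,0)=1$. Discard the factors that do not involve $a$, and expand in $C(\!(a)\!)[\![b,c]\!]$:
$$
f(a,b,c)\,\frac{z(a+b)\,z(a+c)}{z(a)\,z(a+b+c)}=1+x(a)\,bc+y(a)\,bc(b+c)+\cdots.
$$
The terms of lowest total degree are $1+bc/(a(a+b+c))$. So $x=a^{-2}+\cdots$ and $y=-a^{-3}+\cdots$. Changing $z$ multiplies the left side by a unit of $C[\![b,c]\!]$. The modules $\langle1,x\rangle\subset\langle1,x,y\rangle$ are spanned by the coefficients of order at most $2$ and $3$, so they do not depend on $z$.

The pairs in these modules with leading terms $(u^2a^{-2},-u^3a^{-3})$, for a unit $u$, form a torsor under the group of Weierstrass coordinate changes. For such a pair $(x,y)$ there are unique $a_1,\dots,a_4\in C$ such that
$$
y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x
$$
has at most a simple pole. Changing the pair multiplies this function by $u^6$ and adds a constant. So its polar part is a section $a_5$ of $\omega^5$. Where $a_5=0$, let $a_6$ be its value at the origin. This defines $\kappa$.

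The pullback of $\kappa$ to $\Spec\Z[a_1,\dots,a_4,a_6]$ classifies a point of $\N$ together with a pair $(x,y)$. The pair determines the coordinate $-x/y$. Hence the pullback is the closed subscheme $z=-x/y$ of the affine scheme of formal group laws with a cubical structure and a pair. This coordinate also identifies the two bundles $\omega$.

For an elliptic curve, the cubical structure is a rational function. The coefficients $x$ and $y$ are then regular away from the origin, so they are Weierstrass coordinates.
\end{proof}

\subsection{String bordism with level structure}

\begin{prop}\label{prop:cover}
There is $\delta\in\pi_*\MString_{(p)}$, with $\sigma(\delta)$ a positive power of $\Delta^{24}$, such that $R=\MString_{(p)}[\delta^{-1}]$ has the following properties.
\begin{enumerate}
\item[(i)] $R$ is $E(2)$-local and has a faithful $G$-Galois extension $R'$ with $R'\otimes_RT\simeq T'$.
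\item[(ii)] $R\to R'$ satisfies the hypotheses of Lemma~\ref{lem:transfer}, and $A:=\pi_0R'\to\Lambda$ is surjective.
\item[(iii)] $W=T'\wedge R'$ is real for the diagonal action of $H$. The ring $\pi_0W$ is flat over $\Lambda$ and faithfully flat over $A$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\MU\langle6\rangle\to\MString$ puts a cubical structure on the formal group over $\MU_*\MString$. Below dimension $12$, $\MString$ has cells only in dimensions $0$ and $8$, so $\MU_{10}\MString$ is torsion-free. The primitive element $a_5$ of this group vanishes because $\pi_{10}\MString\otimes\Q=0$. Sections of $\omega^k$ on $\N$ therefore give primitives in $\MU_{2k}\MString$.

Pull back the $G$-torsor $\Spec\Lambda\to\M_{\rm ell}$ along $\kappa$. We obtain an affine scheme, which contains $\Spec\Lambda$ as a closed subscheme by Lemma~\ref{lem:cubic}. This subscheme is disjoint from the closed locus of height at least $3$. Choose a function that is $1$ on the first and $0$ on the second, and let $\gamma$ be the product of its $G$-translates. For large $k$, the section $\gamma\Delta^k$ extends to a section of $\omega^{12k}$ on $\N$ that is divisible by $\Delta$. Let $d\in\MU_*\MString_{(p)}$ be the resulting primitive.

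By Fact~\ref{A:HR}, the Adams--Novikov spectral sequence of $\MString_{(p)}$ degenerates at a finite page. It is torsion above the zero line, so by the Leibniz rule a power of $d$ lifts to a homotopy class $\delta$. After passing to a power, $\sigma(\delta)$ differs from a power of $\Delta^{24}$ by a nilpotent torsion class. After passing to a further power of $p$, they are equal.

The ideal $(p,v_1,v_2)$ is the unit ideal in $\MU_*R$. So $\MU\wedge R$ is $E(2)$-local, and so is $R$ by Fact~\ref{A:HR}. The scheme $\Spec\Lambda$ is faithfully flat over the stack of formal groups of height at most $2$. Proposition~\ref{prop:flat} and the Thom isomorphism therefore show that $\MU_*R$ is even, and that the stack $\X$ it presents is flat and affine over the stack of formal groups. We have affine morphisms
$$
\M_{\rm ell}\xrightarrow{\ \sigma\ }\X\longrightarrow\kappa^{-1}(\M_{\rm ell})\xrightarrow{\ \kappa\ }\M_{\rm ell},
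$$
whose composite is the identity by Fact~\ref{A:cube}. Let $\Spec A\to\X$ be the pullback of the level structure torsor. Then $A\to\Lambda$ is surjective, since it has a section.

Let ${\rm MUP}$ be periodic complex bordism. \'Etale extensions lift uniquely to $E_\infty$-rings~\cite[\S7.5]{Lur}, so the torsor lifts to the cosimplicial ring ${\rm MUP}^{\wedge\bullet+1}\wedge R$. By Fact~\ref{A:HR} it descends to a faithful $G$-Galois extension $R'$. Its base change to $T$ corresponds to the level structure torsor, which proves (i). Since $\Spec A$ is affine, the Adams--Novikov spectral sequence of $R'$ collapses to $\pi_{2k}R'=H^0(\Spec A,\omega^k)$. So $R'$ is even, weakly periodic and Landweber exact. Stabilizers act faithfully on formal groups because $\X$ is representable over the stack of formal groups.

The ring $\pi_0W$ is \'etale over $T'_0R$, and hence flat over $\Lambda$. It is faithfully flat over $A$ by base change from $\Spec\Lambda$. It remains to check reality when $p=2$. Rationally, $\pi_*R'$ is generated by $\pi_*R$, which lies in degrees divisible by $4$, and by modular forms of level $3$ pulled back along $\kappa$. So $-1$ acts by $(-1)^k$ on the torsion-free groups $\pi_{2k}R'$ and $\pi_{2k}W$. Now $T'\wedge\MString\simeq T'\wedge\B_+$ is real, and $W$ is \'etale over it. By Lemma~\ref{lem:real}, $W$ is real, and then so is $R'$.
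\end{proof}

\subsection{Lifting classes}
Put $R''=(R')^{hH}$.

\begin{lem}\label{lem:ordinary}
Let $Y$ be a finite $p$-local spectrum. The map $R''_*Y\to T''_*Y$ is surjective. For any self-map $v\colon\Sigma^dY\to Y$, the $v$-power torsion in $R''_*Y$ is killed by a fixed power of $v$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:real}(iii) gives, in integer degrees,
$$
\pi_0W\otimes_AE_\infty(R'\wedge Y)=E_\infty(W\wedge Y)=\pi_0W\otimes_\Lambda E_\infty(T'\wedge Y).
$$
The composite $T'\to W\to T'$ is the identity. So the image of $E_\infty(R'\wedge Y)$ generates $E_\infty(T'\wedge Y)$ over $\Lambda$. As $A\to\Lambda$ is surjective, this image is everything.

The module $E_\infty(T'\wedge Y)$ is finitely generated over $\Lambda[\Delta^{\pm24}]$, so its $v$-power torsion is bounded. This property passes to the middle term by flatness, and then to its submodule $E_\infty(R'\wedge Y)$. Both claims follow, because the filtrations are finite.
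\end{proof}

At the supersingular points we express an approximation to $T$ by an idempotent, and lift it with a norm. The use of norms to lift invariants is familiar from the work of Evens and Quillen in group cohomology.

\begin{lem}\label{lem:supersingular}
Let $p\in\{2,3\}$ and let $Y$ be a finite spectrum of type at least $2$. Then $R_*Y\to T_*Y$ is surjective.
\end{lem}

\begin{proof}
As $R$ and $T$ are $E(2)$-local, we may replace them by their $K(2)$-localizations. We work in the $K(2)$-local category, with smash product $\hot$. By Fact~\ref{A:DH}, any class in $T_*Y$ comes from $P_*Y$ along a ring map $\iota\colon P=E^{hU}\to T$, with $U\subset\G$ open. It suffices to lift $\iota$ to a map of spectra $P\to R$.

The algebra $P$ is dualizable. Its trace form is nondegenerate, because this is true of $C(\G/U,E_*)$. The dual copairing $e\in\pi_0(P\hot P)$ is $P$-central and multiplies to $1$, so it is idempotent. For any $Z$, the map $f\mapsto(f\otimes1)e$ is an isomorphism $[P,Z]\cong\pi_0(Z\hot P)$. It takes $\iota$ to an idempotent $e_T\in\pi_0(T\hot P)$, which we must lift to $\pi_0(R\hot P)$.

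Let $J$ be the fiber of $R'\to T'$. By Landweber exactness and the surjectivity of $A\to\Lambda$, the module $\pi_*J$ is even and $J_*Z=\pi_*J\otimes_{\MU_*}\MU_*Z$ for all $Z$. Let $V_i$ be a cofinal tower of generalized Moore spectra of type $2$. The modules $\MU_*(P\wedge V_i)$ are even, with surjective transition maps. Indeed, this can be checked after base change to $E_*$, where they become $C(\G/U,E_*V_i)$. So $J\hot P$ is even, and $\pi_0(R'\hot P)\to\pi_0(T'\hot P)$ is surjective.

Choose a preimage $f$ of $\res(e_T)$, and form $\Nm_1^G(f)\in\pi_0(R\hot P)$. Its image in $\pi_0(T\hot P)$ is the idempotent $\Nm_1^G(\res\,e_T)$, which has the same restriction as $e_T$. The kernel of restriction is nilpotent by Fact~\ref{A:level}, so the two idempotents are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cocycle}]
Fix $p$, and call a finite $p$-local spectrum $Y$ \emph{good} if $R_*Y\to T_*Y$ is surjective. For $a\in\pi_0R''$ and $w=\tr(a)$ we have $wx=\tr(a\cdot\res\,x)$. So by Lemma~\ref{lem:ordinary}, the image of $R_*Y$ contains $wT_*Y$. For $p\ge5$ the element $\tr(1)$ is a unit, and every $Y$ is good. Now let $p\in\{2,3\}$.

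Suppose that either $v=p$, or $Y$ has type at least $1$ and $v$ is a $v_1$-self map~\cite{HS}. We claim that $Y$ is good if all the cofibers $Y/v^i$ are good. Take $w=\tr(1)$ in the first case and $w$ as in Lemma~\ref{lem:transfer} in the second. Then $w$ acts invertibly on $R\wedge Y[v^{-1}]$. Since $Y$ is finite, there is an $R$-linear self-map $z$ of $R\wedge Y$ with $v^c=zw$ for some $c$. This has two consequences.
\begin{enumerate}
\item[(a)] The image of $R_*Y$ contains $v^cT_*Y$.
\item[(b)] The $v$-power torsion in $R_*Y$ is killed by a fixed power $v^k$. Indeed, if $v^i\res(y)=0$, then $v^{c+i}y=z\,\tr(a\,v^i\res\,y)=0$, and Lemma~\ref{lem:ordinary} bounds $i$.
\end{enumerate}
Given $x\in T_*Y$, lift its reduction to a class in $R_*(Y/v^{k+c})$. The map $Y/v^{k+c}\to Y/v^c$ multiplies the boundary of this class by $v^k$, which kills it by (b). So its image in $R_*(Y/v^c)$ is the reduction of some $y\in R_*Y$. Then $x-\sigma(y)\in v^cT_*Y$, and (a) proves the claim.

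Spectra of type at least $2$ are good by Lemma~\ref{lem:supersingular}. Two applications of the claim show that all finite $p$-local spectra are good.

Finally we let $p$ vary. By Proposition~\ref{prop:cover}, for each $p$ the image of $\pi_*\sigma$ contains a class $n_p\Delta^{24k_p}$ with $p\nmid n_p$ and $k_p>0$. Finitely many $n_p$ generate the unit ideal of $\Z$. Taking powers to equalize the degrees, we find some $\Delta^{24k_0}$ in the image. The localization of $\sigma(\MString_*X)$ at $\Delta^{24k_0}$ is a subgroup of $\TMF_*X$. It is the whole group at each prime, and so it is the whole group. Apply this to the classes $\Delta^{24i}x$ for $0\le i<k_0$.
\end{proof}

\subsection{The image in Tate K-theory}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
By Fact~\ref{A:TY}, $\xi$ lifts if and only if its image $\bar\xi$ vanishes in $D=[B_+,\Sigma^{-20}I_\Z\TMF]$. This group sits in an extension
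$$
0\to{\rm Ext}(\TMF_{-21}B,\Z)\to D\to{\rm Hom}(\TMF_{-20}B,\Z)\to0.
$$
The torsion in $\TMF_iB$ is bounded, by Fact~\ref{A:level}. The torsion-free quotient is countable, and $q$-expansion embeds it in a product of copies of $\Z$, so it is free by Specker's theorem. Hence the ${\rm Ext}$ term is bounded and $\bigcap_kkD=0$.

The group $D/kD$ embeds in ${\rm Hom}(\TMF_{-20}(B;\Z/k),\Q/\Z)$. By Theorem~\ref{thm:cocycle}, each element of $\TMF_{-20}(B;\Z/k)$ is $\Delta^{-24r}\sigma[N]$ for a string $\Z/k$-manifold $N\to B$ of dimension $576r-20$. The value of $\bar\xi$ on it is the constant term of $\Delta^{1-24r}\,{\rm Ind}(N,\xi)$, by Fact~\ref{A:TY} and the mod $k$ index theorem.
\end{proof}

\appendix
\section{Background results}

\begin{fact}[\cite{DFHH,MM,Mat}]\label{A:level}
The ring $\pi_*\TMF$ is a finite module over $\Z[c_4,\Delta^{\pm24}]$, and $\MU_*\TMF$ presents the stack $\M_{\rm ell}$. The ring $T'$ is even, weakly periodic and Landweber exact, and $\Spec\Lambda$ is the smooth affine $\Z_{(p)}$-curve of level $m$ structures. The map $T\to T'$ is a faithful $G$-Galois extension. For any faithful Galois extension $Q\to Q'$ with finite group, the homotopy fixed point spectral sequences of equivariant $Q'$-modules have a horizontal vanishing line at a finite page, and homotopy fixed points commute with colimits.
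\end{fact}

\begin{fact}[{\cite[\S4]{HM}}]\label{A:HM}
With its action of $\{\pm1\}$, the ring $\TMF_1(3)$ is a faithful Galois extension of $\TMF_0(3)$ and is Real oriented. Restriction from its equivariant homotopy in degree $k\rho$ to $\pi_{2k}\TMF_1(3)$ is an isomorphism for all $k$.
\end{fact}

\begin{fact}[\cite{AHS}]\label{A:cube}
The integral homology of $\BU\langle6\rangle$ is even and free. For even periodic $E$, the algebra $E_0\BU\langle6\rangle$ is generated by the image of $E_0((\CP)^3)$, and $\Spec E_0\MU\langle6\rangle$ is naturally the scheme of cubical structures on the ideal sheaf of the origin of the formal group. For an elliptic spectrum with torsion-free coefficients, the orientation refining the Witten genus corresponds to the cubical structure of the curve.
\end{fact}

\begin{fact}[\cite{Kuhn,Rezk,AHR}]\label{A:units}
For $n\ge1$, the Bousfield--Kuhn functor gives an equivalence $L_{K(n)}\gl Q\simeq L_{K(n)}Q$, natural in the $E_\infty$-ring $Q$. It also gives a natural section of $L_{K(n)}\Sigma^\infty\Omega^\infty Z\to L_{K(n)}Z$. If $Q$ is $E(2)$-local, the fiber of $\gl Q\to L_2\gl Q$ has no homotopy above degree $2$ \cite[Theorem~4.11]{AHR}. Hence if $Q$ is also $p$-complete, $\gl Q\to L_{K(1)\vee K(2)}\gl Q$ is an isomorphism on $\pi_i$ for $i\ge5$.
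\end{fact}

\begin{fact}[\cite{BR}]\label{A:eps}
The class $\Delta^8$ lifts to $\pi_{192}\TMF_{(2)}$. The group $\pi_{128}\TMF_{(2)}$ contains a nonzero class $\epsilon_5$ that is killed by $2$ and by a power of $c_4$.
\end{fact}

\begin{fact}[{\cite[\S2]{HR}}]\label{A:HR}
There is a finite $p$-local spectrum of type $0$ whose smash product with $\MU\langle6\rangle$ (for $p=2$) or with $\MString$ (for odd $p$) is a wedge of suspensions of ${\rm BP}$. By the thick subcategory theorem~\cite{HS}, $\MString_{(p)}$ therefore lies in the thick tensor ideal generated by $\MU$. Consequently, for any $E_\infty$-algebra $Q$ over $\MString_{(p)}$, the map $Q\to{\rm MUP}\wedge Q$ admits descent in the sense of~\cite[\S3]{Mat}.
\end{fact}

\begin{fact}[\cite{DH,DFHH}]\label{A:DH}
For $p\in\{2,3\}$ we have $L_{K(2)}\TMF=E^{hG_0}$, where $E$ is a Lubin--Tate theory of height $2$ and $G_0$ is a finite subgroup of its extended stabilizer group $\G$. This ring is the $K(2)$-localization of the filtered colimit of the $E_\infty$-rings $E^{hU}$ over open subgroups $U\supset G_0$. Each $E^{hU}$ is $K(2)$-locally dualizable, with $\pi_*(E\hot E^{hU})=C(\G/U,E_*)$.
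\end{fact}

\begin{fact}[\cite{TY}]\label{A:TY}
There is a cofiber sequence of $\TMF$-modules
$$
\TMF\to\Kq\to\Sigma^{-20}I_\Z\TMF,
$$
where $I_\Z$ is the Anderson dual. The second map is adjoint to the functional on $\pi_{-20}\Kq\cong\Z(\!(q)\!)$ that sends $f$ to the constant term of $\Delta f$. The first map takes $\sigma$ to the spin orientation twisted by $\bigotimes_i{\rm Sym}_{q^i}$ of the reduced tangent bundle.
\end{fact}

\end{document}
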